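# A short proof of the existence of radial bound states with a prescribed number of nodes for the $m$-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cortázar, García-Huidobro and Yarur proved that, for a large class of nonlinearities, the equation $\Delta_m u+f(u)=0$ in $\mathbb R^N$ has radial bound states with any prescribed number of nodes. We give a short self-contained proof under weaker hypotheses. The initial values that produce more than $k$ simple zeros form a nonempty open set, and the left endpoint of any of its components gives a bound state with exactly $k$ nodes. The key step is a bound that follows from the integrability of the period function of the undamped oscillator.

## 1. Introduction

Let $m>1$, $m'=m/(m-1)$ and $\phi(x)=|x|^{m-2}x$. Radial solutions of $\Delta_m u+f(u)=0$ in $\mathbb R^N$ satisfy

$$
\big(r^{N-1}\phi(u')\big)'+r^{N-1}f(u)=0\quad(r>0),\qquad u'(0)=0. \tag{1}
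$$

For a solution we require $u,\ \phi(u')\in C^1[0,\infty)$. Let $f\in C(\mathbb R)$, and put

$$
F(s)=\int_0^s f(t)\,dt,\qquad Q(s)=mNF(s)-(N-m)sf(s).
$$

We make two assumptions.

**(H1)** There are $-\infty\le\gamma^-<\beta^-<0<\beta^+<\gamma^+\le\infty$ such that:

- $F<0$ on $(\beta^-,\beta^+)\setminus\{0\}$ and $F(\beta^\pm)=0$;
- on $(\gamma^-,\beta^-)\cup(\beta^+,\gamma^+)$, $f$ is locally Lipschitz and $sf(s)>0$;
- $F(\gamma^-)\ge F(\gamma^+)$, where these values are limits in $(0,\infty]$.

**(H2)** One of the following holds.

(a) $\gamma^+<\infty$, and $f(s)\le L(\gamma^+-s)^{m-1}$ on $[b,\gamma^+)$ for some $L>0$ and $b\in(\beta^+,\gamma^+)$.

(b) $\gamma^+=\infty$, $Q$ is bounded below on $(\gamma^-,\infty)$, and for some $\theta\in(0,1)$,

$$
\limsup_{s\to\infty}\Phi(s)=\infty,\qquad\text{where}\quad
\Phi(s)=\inf_{s_1,s_2\in[\theta s,s]}Q(s_2)\Big(\frac{s^{m-1}}{f(s_1)}\Big)^{N/m}.
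$$

**Theorem.** *Let $N>2-1/m$, which holds whenever $N\ge m$. Assume (H1) and (H2). For every integer $k\ge0$, problem (1) has a solution $u$ with $u(0)\in(\beta^+,\gamma^+)$ and $\lim_{r\to\infty}u(r)=0$ that has exactly $k$ nodes. That is, for some $Z\in(0,\infty]$, $u$ has exactly $k$ zeros in $(0,Z)$, all simple, and $u\equiv0$ on $[Z,\infty)$.*

Zeros are counted in the interior of the support, as in [4, 5]. This is unavoidable, because some admissible $f$ force compact support (Remark 2).

### Previous results

For $m=2$, Berestycki and Lions [2] found infinitely many radial bound states. Jones and Küpper [10] prescribed the number of zeros, and McLeod, Troy and Weissler [11] gave a shooting proof. In their scheme, one shows that large initial values produce many zeros and that perturbing a bound state creates at most one new zero. This is still the standard scheme; see for example [1]. Finite $\gamma^\pm$ were treated in [8, 9], and superlinear problems for the $m$-Laplacian in [6, 12]. Conditions of the type (H2) come from the work of Gazzola, Serrin and Tang [7] on the case $k=0$, and (b) goes back to Castro and Kurepa [3].

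The result reproved here is the main theorem of Cortázar, García-Huidobro and Yarur [5]. Its hypotheses are:

- $N\ge m$ and (H1), with $F(\gamma^-)=F(\gamma^+)$ and with $f$ locally Lipschitz on all of $(\gamma^-,\gamma^+)\setminus\{0\}$;
- condition (a) if $\gamma^+<\infty$;
- $Q(s)\ge0$ for large $s$ and $\Phi(s)\to\infty$, if $\gamma^+=\infty$;
- the mirror images of the last two conditions at $\gamma^-$.

Since $Q$ is continuous, these hypotheses make it bounded below on $(\gamma^-,\gamma^+)$. They therefore imply (H1) and (H2), so the Theorem contains the result of [5] in full.

The proof in [5] sorts the initial values into five recursively defined families of sets. It follows large solutions from one extremum to the next, repeating a Pohozaev or Gronwall estimate at each, and it imports the first step and a crossing lemma from [7]. It ends with a perturbation lemma and an induction on $k$.

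Cortázar, Dolbeault, García-Huidobro and Manásevich [4] simplified parts of this argument and extended it to weighted operators, for $\gamma^\pm=\pm\infty$ and $f(\beta^\pm)\ne0$. They state the growth condition at $+\infty$ only. Their proof uses an asymptotic Hamiltonian system, an energy dissipation lemma, and an angular velocity estimate in generalized polar coordinates.

### What is new

The main contribution is the proof. It fixes $k$, uses a single set $\Omega$ of initial values, and has two steps.

1. *$\Omega$ is nonempty* (Section 3). A solution with at most $k$ simple zeros must lose its energy within a bounded radius, and (H2) forbids this. Looking at the radius where the energy reaches a given level is an idea of [4]. We replace the rotation estimate used there by a one-line bound on the total variation of $u$. The two estimates drawn from (H2) are those of [3, 7], and each is used only once.

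2. *The oscillations cannot escape to infinity within a component of $\Omega$* (Section 4). To my knowledge this step is new. It lets us obtain the bound state by one passage to the limit. We need no classification of solutions, no open sets of trapped solutions, no perturbation lemma, and no bound states with fewer nodes.

Uniqueness for (1) is needed only at positive energy, where it is easy. Nothing beyond textbook results is quoted.

The proof also gives more than [5]. A $\limsup$ suffices in (b), the mirror conditions at $\gamma^-$ reduce to the lower bound on $Q$ in (b), and $f$ need only be continuous on $[\beta^-,\beta^+]$. The case $f(\beta^+)f(\beta^-)=0$ is covered too. The statement in [5] allows this case, but the argument in its arXiv version uses $f(\beta^\pm)\neq0$, for instance in asserting that $F(\ell)<0$ for a nonzero limit $\ell$ of a solution.

## 2. The initial value problem

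For a solution $u$ of (1), write

$$
v=\phi(u'),\qquad K=\frac{|u'|^m}{m'}=\frac{|v|^{m'}}{m'},\qquad E=K+F(u),\qquad \kappa=m'(N-1).
$$

The assumption on $N$ says that $\kappa>1$. Equation (1) is equivalent to

$$
v(r)=-\int_0^r (t/r)^{N-1}f(u(t))\,dt. \tag{2}
$$

Since $K'=u'v'$, the energy $E$ satisfies

$$
E'=-\frac{\kappa}{r}K\le0. \tag{3}
$$

Let $\alpha\in(\beta^+,\gamma^+)$. By (H1), the set

$$
J_\alpha=\{s\in(\gamma^-,\gamma^+):F(s)\le F(\alpha)\}
$$

is a compact interval with right endpoint $\alpha$. By (3), a solution with $u(0)=\alpha$ stays in $J_\alpha$ and has bounded derivative. A local solution exists by Schauder's theorem, applied to $u=\alpha+\int_0^r\phi^{-1}(v)$ with $v$ given by (2). Peano's theorem and these bounds continue it to $[0,\infty)$. Choose one such solution $u_\alpha$, and let $[0,D_\alpha)$, with $0<D_\alpha\le\infty$, be the interval on which its energy is positive.

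By (2), $|v'|\le2\sup|f(u)|$. The Arzelà–Ascoli theorem and (2) therefore give the following compactness property.

**(C)** *If $\alpha_j\to\alpha\in[\beta^+,\gamma^+)$, then a subsequence of $u_{\alpha_j}$ converges in $C^1_{\rm loc}[0,\infty)$ to a solution with initial value $\alpha$.*

**Lemma 1.** *Two solutions with the same initial value $\alpha\in(\beta^+,\gamma^+)$ coincide as long as either has positive energy. Hence, by (C), $u_{\alpha_j}\to u_\alpha$ in $C^1_{\rm loc}[0,D_\alpha)$ whenever $\alpha_j\to\alpha$.*

*Proof.* Suppose that $u=\tilde u$ on $[0,r_0]$, where $r_0\ge0$ and $E(r_0)>0$. It suffices to show that they agree slightly beyond $r_0$.

If $u'(r_0)\ne0$, take $s=u$ as the independent variable, as in [5]. By (3),

$$
\frac{dr}{ds}=\pm(m'K)^{-1/m},\qquad \frac{dK}{ds}=-f(s)\mp\frac{\kappa K}{r}(m'K)^{-1/m}.
$$

This system is locally Lipschitz in $(r,K)\in(0,\infty)^2$, so its solution is unique.

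If $u'(r_0)=0$, then $F(u(r_0))>0$, so $f$ is Lipschitz and nonzero near $u(r_0)$. For $r>r_0$, (2) gives

$$
u'(r)=-w(r)^{1/(m-1)}\,\phi^{-1}\big(\bar f(r)\big),\qquad w(r)=\int_{r_0}^r(t/r)^{N-1}dt\le r-r_0,
$$

where $\bar f(r)$ is the mean of $f(u(t))$ over $[r_0,r]$ with weight $t^{N-1}$. The same holds for $\tilde u$, and $\phi^{-1}$ is Lipschitz near $f(u(r_0))\neq0$. So for small $\delta$, in the supremum norm on $[r_0,r_0+\delta]$,

$$
\|u'-\tilde u'\|\le C\|u-\tilde u\|\le C\delta\|u'-\tilde u'\|,
$$

with $C$ independent of $\delta$. Hence $u=\tilde u$ there once $C\delta<1$. ∎

**The shape of $u=u_\alpha$.** At a zero of $u$ we have $E=K$. So the simple zeros of $u$ are exactly its zeros in $[0,D_\alpha)$.

At a critical point in $[0,D_\alpha)$ we have $F(u)=E>0$, so $u\notin[\beta^-,\beta^+]$ and $uf(u)>0$. By (1), such a critical point is isolated and is a strict local maximum of $|u|$. With Rolle's theorem, it follows that the critical points $t_i$ and the zeros $z_i$ in $[0,D_\alpha)$ alternate, in a finite or infinite list

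$$
0=t_0<z_0<t_1<z_1<\cdots.
$$

Fix $k\ge0$ and define

$$
\Omega=\{\alpha\in(\beta^+,\gamma^+):\ u_\alpha\text{ has at least }k+1\text{ simple zeros}\}.
$$

For $\alpha\in\Omega$ and $0\le i\le k$, let $R_i(\alpha)$ be the unique point of $(t_i,z_i)$ at which $u_\alpha\in\{\beta^-,\beta^+\}$. Since $u_\alpha'\ne0$ at $z_i$ and at $R_i$, Lemma 1 shows that $\Omega$ is open and that each $R_i$ is continuous on $\Omega$.

## 3. Solutions with many zeros

**Lemma 2.** *$\Omega$ is nonempty.*

*Proof.* In case (a), take $b$ from (H2). In case (b), fix any $b>\beta^+$. Let $\alpha\in(b,\gamma^+)\setminus\Omega$, and write $u=u_\alpha$ and $D=D_\alpha$. Below, $C$ denotes constants independent of $\alpha$.

Since $\alpha\notin\Omega$, the interval $[0,D)$ splits into at most $k+1$ intervals on which $u$ is monotone. We claim that $E(r)\to0$ as $r\to D$. This is clear if $D<\infty$. If $D=\infty$, then $u$ has a limit $\ell\in J_\alpha$. Since $E$ converges, so does $|u'|$, necessarily to $0$. Then $v\to0$ and $v'\to-f(\ell)$, so $f(\ell)=0$. Thus $0\le\lim E=F(\ell)\le0$, which proves the claim.

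Hence $E(\rho)=F(b)$ for some $\rho\in(0,D)$. On $[\rho,D)$ we have $u\in J_b$ and $|u'|\le C$. By (3),

$$
F(b)=\kappa\int_\rho^D\frac Kr\,dr\le\frac C\rho\int_\rho^D|u'|\,dr\le\frac{C(k+1)|J_b|}{\rho}.
$$

Therefore

$$
\rho\le C. \tag{4}
$$

Since $u(\rho)\le b$, the solution decreases from $\alpha$ to $b$ on an interval $[0,r_b]$ with $r_b\le\rho$. We show that this is impossible for suitable $\alpha$.

*Case (a).* On $[0,r_b]$ the function $y=\gamma^+-u$ is increasing, so (2) gives $(y')^{m-1}\le L\rho\,y^{m-1}$. By (4), $y'\le Cy$, and hence $\gamma^+-b\le C(\gamma^+-\alpha)$. This fails for $\alpha$ close to $\gamma^+$.

*Case (b).* By (1) and (3), the Pohozaev function

$$
P=mr^NE+(N-m)r^{N-1}uv
$$

satisfies $P(0)=0$ and $P'=r^{N-1}Q(u)$. By (4) and the bounds on $u(\rho)$ and $u'(\rho)$, we have $P(\rho)\le C$.

Suppose that $\theta\alpha>b$ and $\Phi(\alpha)>0$. Let $q>0$ be the minimum of $Q$ and $\mu$ the maximum of $f$ on $[\theta\alpha,\alpha]$, so that $\Phi(\alpha)=q(\alpha^{m-1}/\mu)^{N/m}$. Let $r_\theta<r_b$ be the point where $u=\theta\alpha$. By (2), $|u'|^{m-1}\le\mu r_\theta$ on $[0,r_\theta]$, so

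$$
((1-\theta)\alpha)^{m-1}\le\mu r_\theta^m.
$$

Since $Q$ is bounded below and $\rho\le C$,

$$
C\ge P(\rho)=\int_0^\rho r^{N-1}Q(u)\,dr\ge\frac{q\,r_\theta^N}{N}-C\ge\frac{(1-\theta)^{N/m'}}{N}\,\Phi(\alpha)-C.
$$

This fails for some large $\alpha$, because $\limsup\Phi=\infty$. ∎

## 4. No escape to infinity

We first show that travelling from $\beta^\pm$ to $0$ costs a fixed amount of $rE$.

**Lemma 3.** *There is $\sigma>0$ such that $R_iE(R_i)\ge\sigma$ for all $\alpha\in\Omega$ and $0\le i\le k$.*

*Proof.* On $[R_i,z_i]$ we have $F(u)\le0<E$, so $|u'|^m\ge K\ge|F(u)|$. By (3),

$$
(rE)'=F(u)-(\kappa-1)K\le-\frac{\kappa-1}{m'}\,|F(u)|^{1/m'}|u'|.
$$

Integrate over $[R_i,z_i]$ and use $E(z_i)>0$. This gives the claim with

$$
\sigma=\frac{\kappa-1}{m'}\min\Big\{\int_{\beta^-}^0|F|^{1/m'}ds,\ \int_0^{\beta^+}|F|^{1/m'}ds\Big\}.\qquad∎
$$

Now fix $A\in\Omega$, and let $\alpha^*\ge\beta^+$ be the left endpoint of the component of $\Omega$ containing $A$. Thus $(\alpha^*,A]\subset\Omega$ and $\alpha^*\notin\Omega$. For $\alpha\in(\alpha^*,A]$, the solution $u_\alpha$ takes its values in $J=J_A$. Define

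$$
T(h)=\int_{\{s\in J:\,F(s)<h\}}\frac{ds}{(h-F(s))^{1/m}},\qquad 0<h\le F(A).
$$

Up to a constant factor, this is the period of the undamped oscillator $(\phi(u'))'+f(u)=0$ at energy $h$. We need two properties of $T$.

- *$T$ is integrable.* By Tonelli's theorem, $\int_0^{F(A)}T(h)\,dh\le m'\int_J(F(A)-F(s))^{1/m'}ds<\infty$.
- *$T$ is bounded on $[\eta,F(A)]$ for each $\eta\in(0,F(A))$.* Where $F\le\eta/2$, the integrand is at most $(\eta/2)^{-1/m}$. The rest of $J$ consists of two intervals on which $|f|$ is bounded away from $0$, and there the substitution $y=F(s)$ gives a uniform bound.

**Lemma 4.** *The functions $R_0,\dots,R_k$ are bounded on $(\alpha^*,A]$.*

*Proof.* Suppose not, and let $R=R_i$ be the first unbounded one. Fix $M>R(A)$ so large that $(2|J|)^mM^{1-m}\le\sigma/2$ and, if $i\ge1$, $M>2\sup R_{i-1}$. The function

$$
h(\alpha)=\max_{R(\alpha)/2\,\le\, r\,\le\, R(\alpha)}F(u_\alpha(r))\in(0,F(A)]
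$$

is continuous on $(\alpha^*,A]$. With $C_0=2^{2+\kappa/m}$, we claim that

$$
\frac{\sigma}{2h}\le R\le C_0\,T(h)\qquad\text{whenever }R\ge M. \tag{5}
$$

*The lower bound.* By the mean value theorem, $|u'(\xi)|\le2|J|/R$ for some $\xi\in[R/2,R]$. By Lemma 3,

$$
\sigma\le RE(R)\le RE(\xi)\le Rh+(2|J|)^mR^{1-m}\le Rh+\sigma/2.
$$

*The upper bound.* Let $\tau=\max\{t_i,R/2\}$, and recall that $R/2>R_{i-1}$ if $i\geq1$. By the shape of $u$, it is strictly monotone on each of $[R/2,\tau]$ and $[\tau,R]$, and the maximum defining $h$ is attained only at $\tau$.

On $[R/2,\tau]$ we have $E\ge E(\tau)\ge h$, so $K\ge h-F(u)$. On $[\tau,R]$ the function $F(u)$ decreases, and (3) gives

$$
(r^\kappa K)'=-r^\kappa(F(u))'\ge-\tau^\kappa(F(u))'.
$$

Integrating from $\tau$ and using $r\le2\tau$, we get $K\ge2^{-\kappa}(h-F(u))$ there. So $|u'|^m\ge2^{-\kappa}(h-F(u))$ on both intervals, and

$$
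\frac R2\le2^{\kappa/m}\int_{R/2}^R\frac{|u'|\,dr}{(h-F(u))^{1/m}}\le2^{1+\kappa/m}\,T(h).
$$

This proves (5).

*The contradiction.* Let $0<\eta<\min\{F(A),\sigma/(2M)\}$. Choose $\alpha_1\in(\alpha^*,A)$ with

$$
R(\alpha_1)>\max\Big\{M,\ C_0\sup_{[\eta,F(A)]}T\Big\}.
$$

Since $R(A)<M$, there is a first $\alpha_2>\alpha_1$ with $R(\alpha_2)=M$. Then (5) holds throughout $[\alpha_1,\alpha_2]$. Its upper bound gives $h(\alpha_1)<\eta$, and its lower bound gives $h(\alpha_2)>\eta$. So $h=\eta$ at some point in between, and there (5) yields

$$
T(\eta)\ge\frac{\sigma}{2C_0\,\eta}.
$$

This holds for every small $\eta>0$, which contradicts the integrability of $T$. ∎

## 5. Proof of the Theorem

By (C) and Lemma 4, there is a sequence $\alpha_j\downarrow\alpha^*$ such that

$$
u_{\alpha_j}\to u\ \text{ in }C^1_{\rm loc}[0,\infty),\qquad R_k(\alpha_j)\to R<\infty,\qquad z_k(\alpha_j)\to z\in[R,\infty].
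$$

Here $u$ is a solution with $u(0)=\alpha^*$ and $u(R)\in\{\beta^-,\beta^+\}$. By Lemma 3, its energy satisfies $RE(R)\ge\sigma$, so $E>0$ on $[0,R]$. In particular $\alpha^*>\beta^+$, $u'(R)\ne0$, and all zeros of $u$ in $[0,R]$ are simple.

Each $u_{\alpha_j}$ has exactly $k$ zeros in $[0,R_k(\alpha_j)]$, and $u$ does not vanish at $0$ or $R$. By $C^1$ convergence, $u$ has exactly $k$ zeros in $[0,R]$. Since $\alpha^*\notin\Omega$, Lemma 1 shows that $u$ has no further simple zero.

On $[R,z)$, the limit $u$ inherits three properties: it does not change sign, $|u|$ is nonincreasing, and $E\ge0$.

*If $z=\infty$*, then $u$ tends to a limit $\ell$, and $\ell\in(\beta^-,\beta^+)$ because $u'(R)\ne0$. Since $\liminf_{r\to\infty}|u'|=0$ and $E\ge0$, we have $F(\ell)\ge0$. Hence $\ell=0$.

*If $z<\infty$*, then $u(z)=0$. This zero is not simple, so $u'(z)=0$. Also $f(0)=0$, because $F$ has a local maximum at $0$. So redefining $u$ to be $0$ on $[z,\infty)$ gives a solution of (1).

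In both cases $|u|$ decreases to $0$ on $[R,\infty)$. The Theorem follows, with $Z$ the first zero of $u$ after $R$, or $Z=\infty$ if there is none. ∎

## 6. Remarks

**Remark 1.** If $f(\beta^\pm)\ne0$, the proof is shorter still. Then $|f|$ is bounded away from $0$ on $J\setminus(\beta^-,\beta^+)$, so $T(h)\le Ch^{-1/m}$. Now (5) gives $R\le CR^{1/m}$, which bounds $R$ at once. The two properties of $T$ and the last step of Lemma 4 are needed only to include the degenerate case.

**Remark 2.** If $|f(s)|\le C|s|^{m-1}$ near $0$, then $Z=\infty$, so $u$ has exactly $k$ zeros in all of $(0,\infty)$. Indeed, if $Z$ were finite, integrating (1) from $r$ to $Z$ would give $|u'|\le C|u|$ just to the left of $Z$, and $u$ could not reach $0$.

Suppose instead that $|F|^{-1/m}$ is integrable near $0$. This happens for the example $f(s)=|s|^{p-2}s-|s|^{q-2}s$ of [5] when $1<q<\min\{m,p\}$. Any solution tending to $0$ has $E\ge0$, so $|u'|\ge|F(u)|^{1/m}$ for large $r$. It therefore cannot stay nonzero on a half-line, and $Z<\infty$ is forced.

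## References

1. V. Badalucco, *Existence and uniqueness of radial bound states with prescribed number of nodes for nonlinear dispersive equations on spherically symmetric manifolds*, arXiv:2610.13813 (2026).
2. H. Berestycki and P.-L. Lions, *Nonlinear scalar field equations, II. Existence of infinitely many solutions*, Arch. Rational Mech. Anal. 82 (1983), 347–375.
3. A. Castro and A. Kurepa, *Infinitely many radially symmetric solutions to a superlinear Dirichlet problem in a ball*, Proc. Amer. Math. Soc. 101 (1987), 57–64.
4. C. Cortázar, J. Dolbeault, M. García-Huidobro and R. Manásevich, *Existence of sign changing solutions for an equation with a weighted $p$-Laplace operator*, Nonlinear Anal. 110 (2014), 1–22; arXiv:1404.7607.
5. C. Cortázar, M. García-Huidobro and C. S. Yarur, *On the existence of sign changing bound state solutions of a quasilinear equation*, J. Differential Equations 254 (2013), doi:10.1016/j.jde.2012.12.015; arXiv:1208.0017.
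6. J. Dolbeault, M. García-Huidobro and R. Manásevich, *Qualitative properties and existence of sign changing solutions with compact support for an equation with a $p$-Laplace operator*, Adv. Nonlinear Stud. 13 (2013), 149–178; arXiv:1209.0614.
7. F. Gazzola, J. Serrin and M. Tang, *Existence of ground states and free boundary problems for quasilinear elliptic operators*, Adv. Differential Equations 5 (2000), 1–30.
8. J. A. Iaia, *Localized solutions of elliptic equations: loitering at the hilltop*, Electron. J. Qual. Theory Differ. Equ. (2006).
9. J. A. Iaia, H. A. Warchall and F. B. Weissler, *Localized solutions of sublinear elliptic equations: loitering at the hilltop*, Rocky Mountain J. Math. 27 (1997), no. 4.
10. C. Jones and T. Küpper, *On the infinitely many solutions of a semilinear elliptic equation*, SIAM J. Math. Anal. 17 (1986), 803–835.
11. K. McLeod, W. C. Troy and F. B. Weissler, *Radial solutions of $\Delta u+f(u)=0$ with prescribed numbers of zeros*, J. Differential Equations 83 (1990), 368–378.
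12. S. Pudipeddi, *Localized radial solutions for a nonlinear $p$-Laplacian equation in $\mathbb R^N$*, Electron. J. Qual. Theory Differ. Equ. (2008).
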